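# Eulerian and Lagrangian continuous solutions to a balance law in several space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study continuous solutions of
$$\partial_t u+\operatorname{div}f(u)=g,\qquad f\in C^1(\mathbb R;\mathbb R^d).$$
For $d=1$, $f\in C^2$ and bounded $g$, Alberti, Bianchini and Caravenna proved that distributional, Lagrangian and iso-entropy solutions coincide. We determine, in every dimension, all the $C^1$ fluxes for which this equivalence holds: they are those whose graph is locally planar near a dense set of values. For these fluxes, which include every $C^1$ flux when $d=1$, the entropy equality holds even for locally integrable sources. For every other flux, the Cauchy problem with $g=0$ and a suitable constant datum has infinitely many continuous solutions. For all fluxes, the Lagrangian solutions are exactly the continuous entropy solutions with bounded source, and they do not dissipate entropy.

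*Keywords:* balance law, characteristics, entropy equality, convex integration. *MSC:* 35L60, 35L65, 35A02.

## 1. Introduction

Entropy conditions are designed to select among discontinuous solutions, so one expects them to be superfluous when the solution is continuous. This paper examines that expectation for the equation
$$\partial_t u(t,x)+\operatorname{div}f(u(t,x))=g(t,x),\qquad x\in\mathbb R^d,\quad f\in C^1(\mathbb R;\mathbb R^d).\tag{1.1}$$
The equation has two readings:

- the Eulerian one, as an identity between distributions;
- the Lagrangian one, as a constraint on the variation of $u$ along characteristic curves.

In one space dimension the two readings agree. Dafermos [8] developed the method of characteristics for continuous solutions, and the quadratic flux with bounded source was treated in [5]. For the homogeneous equation with a nonsmooth flux, see Korobkov and Panov [11]. Alberti, Bianchini and Caravenna [1] proved that, for every $f\in C^2(\mathbb R)$ and bounded sources, continuous Eulerian and Lagrangian solutions coincide and satisfy all entropy equalities. In [2] they compared the source terms of the different formulations.

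In several space dimensions the available results start from an entropy condition. For $g=0$, Bianchini, Bonicatto and Marconi [4] and Silvestre [16] showed that continuous *entropy* solutions do not dissipate entropy. Ancona, Caravenna, Cliffe and Marconi [3] proved Hölder regularity, for nonlinear fluxes and bounded $g$, of continuous solutions which are *assumed* to satisfy the entropy equalities. To our knowledge, it was not known whether these assumptions follow from continuity when $d\ge2$. Non-uniqueness of continuous solutions is known for certain one-dimensional *systems* [7].

We settle the question for every $C^1$ flux by finding the exact range of validity of the equivalence in [1]. As in [1], the formulations are compared through the bound on the source. We do not address the pointwise identification of the sources, nor the Broad formulation, which already differs from the other two when $d=1$ [2].

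### 1.1. Definitions and setting

**Notation 1.** The set $\Omega\subset\mathbb R^{1+d}$ is open, $z=(t,x)$, and $\operatorname{Div}$ is the divergence in $z$, taken row by row for matrices. We set $A(v)=(v,f(v))$, so that (1.1) reads $\operatorname{Div}A(u)=g$. For $\eta\in C^1(\mathbb R)$ we set $Q_\eta=(\eta,q)$, where $q$ is any primitive of $\eta'f'$.

**Definition 2.** Let $u\in C(\Omega)$ and $g\in L^1_{\rm loc}(\Omega)$. We call $u$ an *Eulerian* (or *distributional*) solution with source $g$ if $\operatorname{Div}A(u)=g$ in $\mathcal D'(\Omega)$. We call it an *iso-entropy* solution if
$$\operatorname{Div}Q_\eta(u)=\eta'(u)\,g\qquad\text{in }\mathcal D'(\Omega)\tag{1.2}$$
for all $\eta\in C^1(\mathbb R)$. We call it an *entropy* solution if (1.2) holds with $\le$ for all convex $\eta\in C^1(\mathbb R)$.

Taking $\eta(v)=\pm v$ shows that entropy solutions are Eulerian.

**Definition 3.** A *characteristic* of $u\in C(\Omega)$ is a $C^1$ curve $\gamma$, defined on an interval and with graph in $\Omega$, such that $\dot\gamma(t)=f'(u(t,\gamma(t)))$. Given $G\ge0$, we call $u$ a *Lagrangian solution with bound $G$* if for every $(\bar t,\bar x)\in\Omega$ there is a characteristic $\gamma$, defined near $\bar t$, such that $\gamma(\bar t)=\bar x$ and $t\mapsto u(t,\gamma(t))$ is $G$-Lipschitz.

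In [1] Lagrangian solutions are defined through a monotone family of characteristics, which uses the order of the real line. In that setting the two definitions are equivalent [1, Appendix A].

**Definition 4.** A value $v\in\mathbb R$ is *planar* if it belongs to an open interval $J$ such that $f'(J)$ lies in an affine line. Equivalently, the arc $A(J)$ lies in a two-dimensional plane. We denote by $\operatorname{Pl}(f)$ the open set of planar values, and we consider the condition
$$\operatorname{Pl}(f)\text{ is dense in }\mathbb R.\tag{P}$$
We call $f$ *nondegenerate* on an open interval $I$ if there is no open interval $J\subset I$ for which $f'(J)$ lies in an affine hyperplane of $\mathbb R^d$. Equivalently, no such arc $A(J)$ lies in an affine hyperplane of $\mathbb R^{1+d}$.

**Remark 5.** Condition (P) always holds if $d=1$. For $f\in C^3$ it is equivalent to $f''\wedge f'''\equiv0$. Indeed, this identity holds on $\operatorname{Pl}(f)$, hence on its closure. Conversely, it makes $f''/|f''|$ locally constant on $\{f''\neq0\}$, so that this set and the interior of $\{f''=0\}$ consist of planar values.

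For example, $f(v)=((v^+)^4,(v^-)^4)$ satisfies (P). The Burgers flux
$$f(v)=\Big(\frac{v^2}2,\dots,\frac{v^{d+1}}{d+1}\Big)\tag{1.3}$$
is nondegenerate on $\mathbb R$, and it violates (P) when $d\ge2$.

### 1.2. Overview of the results

#### 1.2.1. Auxiliary observations

**Remark 6.** We use the following elementary facts.

(a) If $u$ is an Eulerian or iso-entropy solution with source $g$, then so is $u(-z)$, with source $-g(-z)$. Characteristics correspond through $\gamma\mapsto-\gamma(-\,\cdot)$.

(b) Let $c\in\mathbb R^d$ and let $R$ be orthogonal. All the notions above are invariant under $x\mapsto R(x-ct)$, $f(v)\mapsto R(f(v)-cv)$. Hence, if $f'(J)$ lies in a $k$-dimensional affine subspace, we may assume that $f_{k+1},\dots,f_d$ are constant on the interval $J$.

(c) Identity (1.2) is stable under locally uniform convergence of $\eta'$. It therefore suffices to prove it when $\eta'\in C_c^\infty(\mathbb R)$.

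(d) Let $W$ be a continuous field with $\operatorname{Div}W\le\kappa\in L^1_{\rm loc}$. Let $E$ be a truncated cone, or a plane region between two $C^1$ graphs, compactly contained in the domain. Then the outward flux of $W$ through $\partial E$ is at most $\int_E\kappa$, with equality if $\operatorname{Div}W=\kappa$. This follows by mollification.

#### 1.2.2. Main results

**Theorem 7.** *Let $d\ge1$ and $f\in C^1(\mathbb R;\mathbb R^d)$. The following are equivalent.*

1. *The flux satisfies* (P).
2. *In every open set, every continuous Eulerian solution with source in $L^1_{\rm loc}$ is an iso-entropy solution.*
3. *In every open set and for every $G\ge0$, the continuous Eulerian solutions with a source $|g|\le G$ are exactly the Lagrangian solutions with bound $G$.*
4. *Any two bounded continuous functions on $[0,\infty)\times\mathbb R^d$ which agree at $t=0$, and are Eulerian solutions with $g=0$ for $t>0$, coincide.*

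For $d=1$ this extends the equivalence of [1] from $C^2$ to $C^1$ fluxes, and its entropy equality from bounded to locally integrable sources. The next theorem describes what remains true without (P). In particular, it extends the absence of dissipation in [4, 16] to bounded sources, for every $C^1$ flux.

**Theorem 8.** *Let $d\ge1$, $f\in C^1(\mathbb R;\mathbb R^d)$, $G\ge0$ and $u\in C(\Omega)$. The following are equivalent.*

1. *$u$ is a Lagrangian solution with bound $G$.*
2. *$u$ is an iso-entropy solution with a source $|g|\le G$.*
3. *$u$ is an entropy solution with a source $|g|\le G$.*

The necessity of (P) comes from the following existence theorem. It applies also to data whose entropy solution develops shocks.

**Theorem 9.** *Let $d\ge2$ and let $f$ be nondegenerate on $I$. Let $u_0$ be uniformly continuous on $\mathbb R^d$, with values in a compact subset of $I$. Then there are infinitely many bounded continuous functions $u:[0,\infty)\times\mathbb R^d\to I$ with $u(0,\cdot)=u_0$ which are Eulerian solutions with $g=0$ for $t>0$.*

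The picture for continuous solutions is the following.

| | $d=1$ | $d\ge2$, (P) holds | (P) fails |
|---|:-:|:-:|:-:|
| Lagrangian $\Leftrightarrow$ entropy $\Leftrightarrow$ iso-entropy, $g\in L^\infty$ | ✓ | ✓ | ✓ |
| Eulerian $\Rightarrow$ iso-entropy, $g\in L^1_{\rm loc}$ | ✓ | ✓ | ✗ |
| Eulerian $\Rightarrow$ Lagrangian, $g\in L^\infty$ | ✓ | ✓ | ✗ |
| Uniqueness for the Cauchy problem, $g=0$ | ✓ | ✓ | ✗ |

Several ideas in the proofs come from earlier work. Section 2 uses the kinetic viewpoint of Lions, Perthame and Tadmor [13]. The polygonal construction in §3 and the approximation of entropies in §4.2 adapt arguments from [1, §4]. Section 5 is a convex integration scheme in the tradition of Nash [15] and Gromov [10, §2.4]. The principle that fast loops in a connected set generate its convex hull is Gromov's, as is its use for divergence-free fields in dimension at least three. The language of subsolutions comes from the work of De Lellis and Székelyhidi [9].

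## 2. Lagrangian solutions are iso-entropy solutions

We show that the hypograph and the epigraph of $u$ are invariant under two explicit flows. The tool is the following classical result.

**Theorem 10** (Nagumo [14]; see also [6]). *Let $O\subset\mathbb R^N$ be open, $F\subset O$ relatively closed, and $Y:O\to\mathbb R^N$ continuous. Suppose that*
$$\liminf_{h\downarrow0}h^{-1}\operatorname{dist}(p+hY(p),F)=0\qquad\text{for all }p\in F.$$
*Then from each point of $F$ there starts an integral curve of $Y$ which stays in $F$ for some positive time.*

Only backward characteristics are needed in the next lemma. This will be used in §3.

**Lemma 11.** *Let $u\in C(\Omega)$. Suppose that every $(\bar t,\bar x)\in\Omega$ is the endpoint of a characteristic, defined on some $[\bar t-\tau,\bar t]$ with $\tau>0$, along which $u$ is $G$-Lipschitz. Then $u$ is an iso-entropy solution with a source $|g|\le G$.*

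**Proof.** *1: Two flows.* On $\mathbb R^{1+d}\times\mathbb R$ consider the fields $X_\pm(t,x,v)=(1,f'(v),\pm G)$. Their integral curves are unique, since $t$ and $v$ are affine along them and $x$ is then obtained by integration. The flows are
$$S_h^\pm(t,x,v)=\Big(t+h,\ x+\int_0^hf'(v\pm Gs)\,ds,\ v\pm Gh\Big).$$
They preserve the Lebesgue measure, by Fubini's theorem.

*2: Backward invariance.* The sets $F_+=\{v\le u(z)\}$ and $F_-=\{v\ge u(z)\}$ are relatively closed in $O=\Omega\times\mathbb R$. We check the hypothesis of Theorem 10 for $F_\pm$ and $Y=-X_\pm$. It is trivial at interior points. If $p=(t,x,u(t,x))$ and $\gamma$ is the given characteristic ending at $(t,x)$, then
$$F_\pm\ni\big(t-h,\ \gamma(t-h),\ u(t,x)\mp Gh\big)=p-hX_\pm(p)+o(h).$$
By Theorem 10, uniqueness and closedness, the curve $h\mapsto S^\pm_{-h}(p)$, $h\ge0$, starting from $p\in F_\pm$ remains in $F_\pm$ as long as it remains in $O$.

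Let $0\le\Phi\in C_c^\infty(O)$. For small $h>0$ we have $S^\pm_{-h}(F_\pm\cap\operatorname{supp}\Phi)\subset F_\pm$. Hence $\int_{F_\pm}\Phi\circ S_h^\pm\ge\int_{F_\pm}\Phi$. Differentiating at $h=0$ gives
$$\int_{F_\pm}\big(A'(v)\cdot\nabla_z\Phi\pm G\,\partial_v\Phi\big)\,dz\,dv\ge0.\tag{2.1}$$

*3: The source.* Define a distribution $T$ and a measure $\mu$ on $O$ by
$$T(\Phi)=-\int_{F_+}A'(v)\cdot\nabla_z\Phi=\int_{F_-}A'(v)\cdot\nabla_z\Phi,$$
$$\mu(\Phi)=\int_\Omega\Phi(z,u(z))\,dz=\int_{F_+}\partial_v\Phi=-\int_{F_-}\partial_v\Phi.$$
By (2.1), the distributions $G\mu-T$ and $G\mu+T$ are nonnegative. Thus $T$ is a measure, and $T=\tilde g\mu$ for a Borel function $|\tilde g|\le G$. Set $g(z)=\tilde g(z,u(z))$. Choosing $\Phi=\varphi(z)\eta'(v)$ with $\varphi\in C_c^\infty(\Omega)$ and $\eta'\in C_c^\infty(\mathbb R)$, we find
$$-\int Q_\eta(u)\cdot\nabla\varphi=\int\varphi\,\eta'(u)\,g.$$
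Remark 6(c) concludes the proof. ∎

## 3. Entropy solutions are Lagrangian solutions

We first prove a local maximum principle, which provides one edge of a polygonal approximation of a characteristic.

**Lemma 12.** *Let $u$ be an entropy solution with $|g|\le G$. Let $c\in\mathbb R^d$, $\omega\ge0$ and $h>0$. Suppose that the cone*
$$\{t_0-h\le t\le t_0,\ \ |x-x_0+c(t_0-t)|\le\omega(t_0-t)\}$$
*has a compact connected neighbourhood $U\subset\Omega$ on which $|f'(u)-c|\le\omega$. Then there is $x_1$ such that*
$$|x_1-x_0+ch|\le\omega h,\qquad|u(t_0-h,x_1)-u(t_0,x_0)|\le Gh.$$

**Proof.** By Remark 6(b) we may assume $c=0$. Write $u(U)=[\alpha,\beta]$, so that $|f'|\le\omega$ on $[\alpha,\beta]$. For $p>0$ take $\eta(v)=e^{pv}$ and $q(v)=\int_\alpha^v\eta'f'$. Then $|q|\le\omega\eta$ on $[\alpha,\beta]$, and the entropy inequality gives
$$\operatorname{Div}\big(e^{-pGt}Q_\eta(u)\big)\le0.$$
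For small $\varepsilon>0$, apply Remark 6(d) to the truncated cone with sections $B(x_0,\varepsilon+\omega(t_0-t))$. The lateral flux is nonnegative because $|q|\le\omega\eta$. Therefore
$$\int_{B(x_0,\varepsilon)}e^{pu(t_0,x)}dx\le e^{pGh}\int_{B(x_0,\varepsilon+\omega h)}e^{pu(t_0-h,x)}dx.$$
Take $p$-th roots, let $p\to\infty$, and then let $\varepsilon\downarrow0$. Repeat the argument with $\eta(v)=e^{-pv}$ and $q(v)=\int_\beta^v\eta'f'$. With $D=\{|x-x_0|\le\omega h\}$ we obtain
$$\min_Du(t_0-h,\cdot)-Gh\le u(t_0,x_0)\le\max_Du(t_0-h,\cdot)+Gh.$$
Since $D$ is connected, the statement follows. ∎

**Proof of Theorem 8.** Lemma 11 gives (1)⇒(2), and (2)⇒(3) is trivial. Assume (3).

*1: Backward characteristics.* Fix $\bar z=(\bar t,\bar x)$ and a closed ball $B=\overline B(\bar z,3r)\subset\Omega$. Set
$$\lambda=f'(u),\qquad L=\max_B|\lambda|,\qquad M=1+3L,\qquad\tau=r/M,$$
$$\omega(h)=\max\{|\lambda(z)-\lambda(z')|:\ z,z'\in B,\ |z-z'|\le2Mh\}.$$
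Then $\omega(h)\le2L$, and $\omega(h)\to0$ as $h\downarrow0$. If $|z_0-\bar z|\le r$ and $h\le\tau$, the cone with vertex $z_0$, $c=\lambda(z_0)$ and $\omega=\omega(h)$ lies within distance $Mh$ of $z_0$. So Lemma 12 applies with $U=\overline B(z_0,2Mh)$.

Take $h=\tau/k$ and apply the lemma $k$ times, starting from $z_0=\bar z$. We obtain points $z_j=(\bar t-jh,x_j)\in\overline B(\bar z,r)$, $0\le j\le k$, with
$$\Big|\frac{x_j-x_{j+1}}h-\lambda(z_j)\Big|\le\omega(h),\qquad|u(z_{j+1})-u(z_j)|\le Gh.$$
The polygonal curves through these points are $3L$-Lipschitz, so a subsequence converges uniformly on $[\bar t-\tau,\bar t]$ as $k\to\infty$. By the first inequality the limit is a characteristic. By the second, $u$ is $G$-Lipschitz along it.

*2: Forward characteristics.* By Step 1 and Lemma 11, $u$ is an iso-entropy solution with source bounded by $G$. By Remark 6(a), so is $u(-z)$. Step 1 applied to $u(-z)$ yields a forward characteristic of $u$ from $\bar z$ along which $u$ is $G$-Lipschitz. Joining the two curves proves (1). ∎

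## 4. Distributional solutions are iso-entropy solutions, if planar values are dense

### 4.1. The case of one space dimension

Instead of following characteristics, we follow curves moving with the Rankine–Hugoniot speed between $u$ and a constant $k$. The flux of $u-k$ through such curves vanishes exactly, so the convexity of $f$ plays no role.

**Lemma 13.** *Let $\sigma,b\in C_c(\mathbb R^2)$ and $\kappa\in L^1(\mathbb R^2)$ satisfy $\partial_t\sigma+\partial_x(b\sigma)=\kappa$. Suppose that $\kappa=0$ a.e. on $\{\sigma=0\}$. Then $\int_{\{\sigma>0\}}\kappa=0$.*

**Proof.** Set $m(t)=\int\sigma^+(t,x)\,dx$ and $L=\max|b|$. Fix $\tau>0$.

*1: One time step.* Let $s\in\tau\mathbb Z$. For $y\in\mathbb R$, let $\gamma_y$ be the greatest solution on $[s,s+\tau]$ of $\dot\gamma=b(t,\gamma)$, $\gamma(s)=y$. Since the maximum of two solutions is a solution, $y\mapsto\gamma_y(t)$ is nondecreasing.

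Let $(\alpha_i,\beta_i)$ be the connected components of $\{\sigma(s,\cdot)>0\}$. At each time, the possibly empty intervals $I_i(t)=(\gamma_{\alpha_i}(t),\gamma_{\beta_i}(t))$ are pairwise disjoint. Let
$$E_{s,i}=\{s\le t<s+\tau,\ x\in I_i(t)\}.$$
The field $(\sigma,b\sigma)$ is tangent to the lateral boundary of $E_{s,i}$, so Remark 6(d) gives
$$\int_{E_{s,i}}\kappa=\int_{I_i(s+\tau)}\sigma(s+\tau,x)\,dx-\int_{\alpha_i}^{\beta_i}\sigma(s,x)\,dx.$$
The sum over $i$ of the right-hand sides is at most $m(s+\tau)-m(s)$. Since $m$ has compact support, summing over $s$ yields
$$\int_{E^\tau}\kappa\le0,\qquad E^\tau:=\bigcup_{s,i}E_{s,i}.\tag{4.1}$$

*2: The limit $\tau\downarrow0$.* Suppose $\sigma(t,x)\ne0$, and let $s\in\tau\mathbb Z$ satisfy $s\le t<s+\tau$. For small $\tau$, the function $\sigma(s,\cdot)$ has the sign of $\sigma(t,x)$ on all of $[x-L\tau,x+L\tau]$.

- If the sign is positive, this interval lies in some $(\alpha_i,\beta_i)$, and so $(t,x)\in E^\tau$.
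- If the sign is negative, this interval meets no $[\alpha_i,\beta_i]$, and so $(t,x)\notin E^\tau$.

Thus $\kappa\mathbb 1_{E^\tau}\to\kappa\mathbb 1_{\{\sigma>0\}}$ a.e. By (4.1) and dominated convergence, $\int_{\{\sigma>0\}}\kappa\le0$. The opposite inequality follows by applying this one to $\sigma(-t,x)$, $-b(-t,x)$, $-\kappa(-t,x)$. ∎

**Corollary 14.** *If $d=1$ and $f\in C^1$, every continuous Eulerian solution with source $g\in L^1_{\rm loc}$ is an iso-entropy solution.*

**Proof.** For all but countably many $k$ the set $\{u=k\}$ is negligible. Fix such a $k$, and fix $0\le\varphi\in C_c^\infty(\Omega)$. Let $\sigma=\varphi\,(u-k)$, and choose $b\in C_c(\mathbb R^2)$ equal to $\int_0^1f'(k+s(u-k))\,ds$ on $\operatorname{supp}\varphi$. Then $(\sigma,b\sigma)=\varphi\,(A(u)-A(k))$, and the divergence of this field is
$$\kappa=\varphi g+(A(u)-A(k))\cdot\nabla\varphi.$$
Since $\varphi\ge0$, we have $\nabla\varphi=0$ wherever $\varphi=0$. So $\kappa$ vanishes on $\{\varphi=0\}$, and hence a.e. on $\{\sigma=0\}$. Lemma 13 gives
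$$\int_{\{u>k\}}\big(\varphi g+(A(u)-A(k))\cdot\nabla\varphi\big)=0.$$
Let $\eta'\in C_c^\infty(\mathbb R)$. Multiplying by $\eta''(k)$ and integrating in $k$, we get
$$\int\big(\varphi\,\eta'(u)g+Q_\eta(u)\cdot\nabla\varphi\big)=0.$$
Every test function is a difference of nonnegative ones, so Remark 6(c) concludes the proof. ∎

### 4.2. The case of several space dimensions

**Lemma 15.** *If $f$ satisfies* (P), *every continuous Eulerian solution with source $g\in L^1_{\rm loc}$ is an iso-entropy solution.*

**Proof.** *1: Planar values.* Let $J$ be an open interval such that $f'(J)$ lies in a line. We prove (1.2) in the open set $u^{-1}(J)$. By Remark 6(b) we may assume that $f_2,\dots,f_d$ are constant on $J$. In $u^{-1}(J)$ the equation becomes $\partial_tu+\partial_{x_1}f_1(u)=g$.

Consider an open box $R\times R'\Subset u^{-1}(J)$, with $(t,x_1)\in R$ and $x'\in R'\subset\mathbb R^{d-1}$. Test the equation with products $\varphi(t,x_1)\psi(x')$, where $\varphi$ ranges over a countable $C^1$-dense subset of $C_c^\infty(R)$. It follows that, for a.e. $x'$, the function $u(\cdot,\cdot,x')$ solves the one-dimensional equation in $R$ with source $g(\cdot,\cdot,x')\in L^1(R)$. Apply Corollary 14 and integrate in $x'$. Since $q_2,\dots,q_d$ are constant on $J$, this gives (1.2) in the box.

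*2: Special entropies.* Suppose that $\eta'$ is locally constant outside a compact subset of $\operatorname{Pl}(f)$. Every real number then belongs to an open interval $J$ such that either $f'(J)$ lies in a line, or $\eta'$ is constant on $J$. In the first case (1.2) holds in $u^{-1}(J)$ by Step 1. In the second case it holds there because it is a multiple of (1.1). These open sets cover $\Omega$, so (1.2) holds in $\Omega$.

*3: General entropies.* Let $\eta'\in C_c^\infty(\mathbb R)$ and $\varepsilon>0$. By (P) there are planar values $k_0<\dots<k_N$, with gaps smaller than $\varepsilon$, such that $\operatorname{supp}\eta'\subset(k_0,k_N)$. Consider the step function equal to $\eta'(k_i)$ on $[k_i,k_{i+1})$ and to $0$ outside $[k_0,k_N)$. Replace each jump by an affine transition on a short compact interval contained in $\operatorname{Pl}(f)$. The resulting function $\eta_\varepsilon'$ is as in Step 2, and $\eta_\varepsilon'\to\eta'$ uniformly as $\varepsilon\downarrow0$. Remark 6(c) concludes the proof. ∎

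## 5. Distributional solutions need not be Lagrangian, if planar values are not dense

Unless otherwise stated, in this section $n=1+d\ge3$ and $f$ is nondegenerate on $I$. For $a<b$ in $I$ we set
$$\mathcal H(a,b)=\operatorname{int}\operatorname{conv}A([a,b])\subset\mathbb R^n.$$
This set is open and convex, and it increases with $[a,b]$. It is nonempty by nondegeneracy.

**Definition 16.** A *subsolution* in $\Omega$ is a triple $(a,b,V)$ of continuous maps $a,b:\Omega\to I$ and $V:\Omega\to\mathbb R^n$ such that $a(z)<b(z)$ and $V(z)\in\mathcal H(a(z),b(z))$ for every $z$.

**Theorem 17.** *Let $(a,b,V)$ be a subsolution in $\Omega$ and let $\varepsilon>0$. Then there are $u\in C(\Omega)$ and a continuous field $\Psi$ of antisymmetric matrices such that*
$$a\le u\le b,\qquad|\Psi|\le\varepsilon,\qquad A(u)=V+\operatorname{Div}\Psi\quad\text{in }\mathcal D'(\Omega).$$
*In particular, $\operatorname{Div}A(u)=\operatorname{Div}V$.*

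The idea is to write $V$ as a convex combination of points $P_i$ placed along the curve $A$. If two distant points $P_i,P_j$ appear together, we make $V$ oscillate between them. To keep $u$ continuous, the oscillation follows the broken line $P_i\to P_{i+1}\to P_j$ instead of the chord. This broken line lies in a two-dimensional plane. Since $n\ge3$, we can oscillate in a direction orthogonal to that plane, which does not affect the divergence to leading order. After finitely many such moves, only neighbouring points appear together.

### 5.1. Plane waves and loops

**Lemma 18.** *Let $U\subset\mathbb R^n$ be open and let $\nu$ be a unit vector. Let $W:U\times\mathbb R\to\nu^\perp$ be continuous, $1$-periodic with zero mean in the second variable, and zero for $z$ outside a compact subset of $U$. For every $\delta>0$ there are $\ell>0$ and an antisymmetric matrix field $\Psi\in C_c^\infty(U)$ such that*
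$$|\Psi|\le\delta,\qquad|\operatorname{Div}\Psi(z)-W(z,\ell\,\nu\cdot z)|\le\delta\quad\text{in }U.$$

**Proof.** Mollification preserves the hypotheses and approximates $W$ uniformly, so we may assume that $W$ is smooth. Then $\Gamma(z,s)=\int_0^sW(z,s')\,ds'$ is smooth and periodic in $s$. Set
$$\Psi(z)=\ell^{-1}(\Gamma\otimes\nu-\nu\otimes\Gamma)(z,\ell\,\nu\cdot z).$$
Since $W\cdot\nu=0$, we have $\operatorname{Div}\Psi=W(z,\ell\,\nu\cdot z)+O(\ell^{-1})$ uniformly. Take $\ell$ large. ∎

Let $\mathcal I$ be a finite set of consecutive integers, and let $\Delta$ be the simplex of probability vectors $\theta=(\theta_l)_{l\in\mathcal I}$. We denote by $\operatorname{sp}\theta$ the smallest interval of integers containing $\{l:\theta_l>0\}$.

**Lemma 19.** *Let $i,j\in\mathcal I$ with $j\ge i+2$, and let $\delta>0$. There is a continuous map $\Theta:\Delta\times\mathbb R\to\Delta$, $1$-periodic in the second variable, such that for all $\theta$ and $s$:*

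1. *$\Theta_l(\theta,s)=\theta_l$ for $l\notin\{i,i+1,j\}$;*
2. *$\Theta_i(\theta,s)\,\Theta_j(\theta,s)=0$;*
3. *$\operatorname{sp}\Theta(\theta,s)\subset\operatorname{sp}\theta$;*
4. *the mean $\overline\Theta(\theta)=\int_0^1\Theta(\theta,s)\,ds$ satisfies $\sum_l|\overline\Theta_l(\theta)-\theta_l|\le4\delta$.*

**Proof.** For $\tau\in[0,1]$ let $\chi_\tau$ be the $1$-periodic function equal to $1$ on $[0,\tau)$ and to $-1$ on $[\tau,1)$. Put $M=\theta_i+\theta_j$. If $M>0$, set
$$\tau=\frac{\theta_j}M,\qquad\sigma(\theta,s)=\frac M\delta\int_s^{s+\delta}\chi_\tau(s')\,ds'.$$
If $M=0$, set $\sigma=0$. The function $\sigma$ is continuous where $M>0$, and it is continuous where $M=0$ because $|\sigma|\le M$. Define
$$\Theta_i=\sigma^-,\qquad\Theta_j=\sigma^+,\qquad\Theta_{i+1}=\theta_{i+1}+M-|\sigma|,$$
and leave the other components unchanged. Then $\Theta\in\Delta$, and (1) and (2) hold.

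If $\theta_i\theta_j=0$, then $\sigma\equiv\theta_j-\theta_i$, so $\Theta(\theta,s)=\theta$ and (3), (4) are trivial. Otherwise $i,i+1,j\in\operatorname{sp}\theta$, which gives (3). If $\sigma$ were replaced by $M\chi_\tau$, the mean of $\Theta$ would be exactly $\theta$. These two functions differ on a set of measure at most $2\delta$ in each period, and $\Delta$ has $\ell^1$-diameter $2$. This gives (4). ∎

### 5.2. Refinement of subsolutions

**Lemma 20.** *Let $(a,b,V)$ be a subsolution in $\Omega$, let $K\subset\Omega$ be compact, and let $\varepsilon>0$. There is a subsolution $(\tilde a,\tilde b,\tilde V)$ in $\Omega$ such that*
$$a\le\tilde a<\tilde b\le b\ \text{ in }\Omega,\qquad\tilde b-\tilde a\le\varepsilon\ \text{ on }K,\qquad\tilde V=V+\operatorname{Div}\Psi,$$
*where $\Psi\in C_c^\infty(\Omega)$ is antisymmetric and $|\Psi|\le\varepsilon$.*

**Proof.** Choose open sets $K\subset U_0\Subset U\Subset\Omega$, and $\psi\in C_c(U;[0,1])$ with $\psi=1$ on $U_0$.

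*1: Discretization.* Apply Lemma 23(b) of the Appendix on $\overline U$, with $4h\le\varepsilon$. It provides a finite set $\mathcal I$ of consecutive integers, cells $J_i=[ih,(i+1)h]$, points $P_i\in\mathcal H(ih,(i+1)h)$, and a continuous map $\theta^0:\overline U\to\Delta$. Writing $\pi\theta=\sum_i\theta_iP_i$, we have on $\overline U$
$$V=\pi\theta^0,\qquad J_i\subset(a(z),b(z))\quad\text{for all }i\in\operatorname{sp}\theta^0(z).\tag{5.1}$$
Fix $r>0$ such that $B(P_i,r)\subset\mathcal H(ih,(i+1)h)$ for all $i\in\mathcal I$. Let $\theta\in\Delta$, and let $[\alpha,\beta]\subset I$ contain every cell $J_i$ with $\theta_i>0$. Then
$$|y-\pi\theta|<r\quad\Longrightarrow\quad y=\sum_i\theta_i\,(P_i+y-\pi\theta)\in\mathcal H(\alpha,\beta).\tag{5.2}$$

*2: Removal of the chords.* List all pairs $(i,j)\in\mathcal I^2$ with $j-i\ge2$ as $(i_1,j_1),\dots,(i_N,j_N)$, in such a way that $j_k-i_k$ is nonincreasing. Set $\delta=\min\{r,\varepsilon\}/(2N+1)$ and $V^0=V$.

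For $k=1,\dots,N$ we construct a continuous map $\theta^k:\overline U\to\Delta$ and a field $V^k=V^{k-1}+\operatorname{Div}\Psi^k$, with $\Psi^k\in C_c^\infty(U)$ antisymmetric and $|\Psi^k|\le\delta$, such that:

- (i) $\operatorname{sp}\theta^k(z)\subset\operatorname{sp}\theta^{k-1}(z)$ for $z\in\overline U$;
- (ii) $|V^k-\pi\theta^k|\le2k\delta$ on $\overline U$;
- (iii) for $z\in U_0$, $\operatorname{sp}\theta^k(z)$ contains none of the integer intervals $[i_l,j_l]$ with $l\le k$.

Suppose that $\theta^{k-1}$ and $V^{k-1}$ are given, and write $(i,j)=(i_k,j_k)$. Take $\Theta$ from Lemma 19, with its parameter so small that $|\pi\overline\Theta(\theta)-\pi\theta|\le\delta$ on $\Delta$. Since $n\ge3$, there is a unit vector $\nu$ orthogonal to both $P_i-P_{i+1}$ and $P_j-P_{i+1}$. Set
$$W(z,s)=\psi(z)\,\pi\big(\Theta(\theta^{k-1}(z),s)-\overline\Theta(\theta^{k-1}(z))\big).$$
The components of $\Theta-\overline\Theta$ have zero sum and vanish outside $\{i,i+1,j\}$. Hence $W\cdot\nu=0$, and Lemma 18 provides $\ell$ and $\Psi^k$. Define
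$$\theta^k(z)=(1-\psi(z))\,\theta^{k-1}(z)+\psi(z)\,\Theta(\theta^{k-1}(z),\ell\,\nu\cdot z).$$

Property (i) follows from Lemma 19(3). For (ii), observe that
$$\pi\theta^k-\pi\theta^{k-1}=W(z,\ell\,\nu\cdot z)+\psi\,\big(\pi\overline\Theta(\theta^{k-1})-\pi\theta^{k-1}\big),$$
which differs from $\operatorname{Div}\Psi^k$ by at most $2\delta$.

For (iii), the case $l<k$ follows from (i) and the inductive hypothesis. Suppose that $z\in U_0$ and $\operatorname{sp}\theta^k(z)\supset[i,j]$. By Lemma 19(2) we have $\theta^k_i(z)\theta^k_j(z)=0$, so the inclusion is strict. Then $\operatorname{sp}\theta^k(z)$ is longer than $[i,j]$, and it equals $[i_l,j_l]$ for some $l<k$. This has just been excluded.

*3: The new bounds.* Let $\theta=\theta^N$, $\tilde V=V^N$ and $\Psi=\sum_k\Psi^k$. Then $|\Psi|\le\varepsilon$, and $|\tilde V-\pi\theta|<r$ on $\overline U$. Call a cell $J_i$ *active* at $z$ if $\theta_i(z)>0$. By (i) and (5.1), the active cells lie in $(a(z),b(z))$.

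For $z\in U_0$, property (iii) says that $\operatorname{sp}\theta(z)$ has at most two elements. So the active cells also lie in $[w(z)-2h,w(z)+2h]$, where $w=h\sum_ii\,\theta_i$ is continuous. Choose $\psi_0\in C_c(U_0;[0,1])$ with $\psi_0=1$ on $K$, and set
$$\tilde a=a+\psi_0\,(w-2h-a)^+,\qquad\tilde b=b-\psi_0\,(b-w-2h)^+,$$
with $\tilde a=a$ and $\tilde b=b$ outside $U_0$.

At every point of $\overline U$ the active cells lie between $\tilde a$ and $\tilde b$. Thus $\tilde a<\tilde b$, and $\tilde V\in\mathcal H(\tilde a,\tilde b)$ by (5.2). Outside $U$ nothing has changed. Finally, $\tilde b-\tilde a\le4h\le\varepsilon$ on $K$. ∎

**Proof of Theorem 17.** Let $K_k$, $k\ge1$, be increasing compact subsets of $\Omega$ whose interiors cover $\Omega$. Apply Lemma 20 successively with $K_k$ and $2^{-k}\varepsilon$. This gives subsolutions $(a_k,b_k,V_k)$ and potentials $\Psi_k$.

The intervals $[a_k,b_k]$ are nested, and their lengths tend to zero locally uniformly. So $a_k$ and $b_k$ converge locally uniformly to a continuous function $u$ with $a\le u\le b$. Both $V_k$ and $A(u)$ belong to $\operatorname{conv}A([a_k,b_k])$, hence $V_k\to A(u)$ locally uniformly. The series $\Psi=\sum_k\Psi_k$ converges uniformly, $|\Psi|\le\varepsilon$, and $A(u)=V+\operatorname{Div}\Psi$. By antisymmetry, $\operatorname{Div}\operatorname{Div}\Psi=0$. ∎

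### 5.3. The Cauchy problem

**Proof of Theorem 9.** Let $u_0$ take values in a compact interval $K_0\subset(\alpha,\beta)$, where $[\alpha,\beta]\subset I$. By Remark 6(b) we may assume $f(\alpha)=f(\beta)$.

*1: A constant flux.* Fix $P\in\mathcal H(\alpha,\beta)$. For $0<\delta<1$, the segment $(1-\delta)[A(\alpha),A(\beta)]+\delta P$ lies in $\mathcal H(\alpha,\beta)$. Its last $d$ coordinates are constant, and for small $\delta$ its first coordinate covers $K_0$. So there is $F^*\in\mathbb R^d$ such that $(v,F^*)\in\mathcal H(\alpha,\beta)$ for all $v\in K_0$.

*2: Deformation of $f$ into $F^*$.* Let $\delta_0=\operatorname{dist}(K_0,\{\alpha,\beta\})$. For $v\in K_0$ and $0<s\le1$ set
$$a_s(v)=v-s\delta_0,\qquad b_s(v)=v+s\delta_0,\qquad\phi_s(v)=\frac1{2s\delta_0}\int_{a_s(v)}^{b_s(v)}f.$$
Set $(a_2,b_2,\phi_2)=(\alpha,\beta,\phi_1)$ and $(a_3,b_3,\phi_3)=(\alpha,\beta,F^*)$. Interpolate affinely in $s$ on $[1,2]$ and on $[2,3]$. We claim that
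$$(v,\phi_s(v))\in\mathcal H(a_s(v),b_s(v))\qquad\text{for }0<s\le3,\ v\in K_0.$$
For $s\le1$, this point is the mean of $A$ over $[a_s(v),b_s(v)]$. For every $\xi\ne0$ the function $\xi\cdot A$ is nonconstant on that interval, so its mean is strictly less than its maximum. This proves the claim for $s\le1$. It follows for $s\in[1,2]$ by monotonicity of $\mathcal H$, and for $s\in[2,3]$ by convexity.

By Lemma 23(a), for each $j\ge1$ there is $r_j>0$ such that
$$B\big((v,\phi_s(v)),r_j\big)\subset\mathcal H(a_s(v),b_s(v))\qquad\text{for }3/j\le s\le3,\ v\in K_0.\tag{5.3}$$
Moreover, the maps $\phi_s$ are bounded by a constant $M$ and are $L$-Lipschitz, with $M$ and $L$ independent of $s$.

*3: A subsolution.* Let $\rho_\ell$ be a standard mollifier on $\mathbb R^d$, supported in $B(0,\ell)$. Let $\omega_0$ be the modulus of continuity of $u_0$, and put
$$e(t)=2M\|\nabla\rho_1\|_{L^1}\sqrt t+L\,\omega_0(\sqrt t).$$
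This function is nondecreasing and tends to $0$ as $t\downarrow0$. Choose a strictly decreasing sequence $t_j\to0$ with $e(t_j)<r_{j+1}$. Let $s(t_j)=3/j$, let $s$ be affine on each $[t_{j+1},t_j]$, and let $s=3$ on $[t_1,\infty)$. For $t>0$ define
$$F(t,\cdot)=\phi_{s(t)}(u_0)*\rho_{\sqrt t},\qquad w(t,x)=u_0(x)-\int_0^t\operatorname{div}F(t',x)\,dt',$$
$$V=(w,F),\qquad a(t,x)=a_{s(t)}(u_0(x)),\qquad b(t,x)=b_{s(t)}(u_0(x)).$$
We have $|\operatorname{div}F|\le M\|\nabla\rho_1\|_{L^1}t^{-1/2}$. Hence $V$ is well defined and continuous, $\operatorname{Div}V=0$, and
$$\big|V(t,\cdot)-\big(u_0,\phi_{s(t)}(u_0)\big)\big|\le e(t).$$
For $t\in[t_{j+1},t_j]$ we have $s(t)\ge3/(j+1)$ and $e(t)<r_{j+1}$. So $V\in\mathcal H(a,b)$ by (5.3). For $t\ge t_1$ we have $F\equiv F^*$, and the triple $(a,b,V)$ is independent of $t$. Thus $(a,b,V)$ is a subsolution in $(0,\infty)\times\mathbb R^d$.

*4: Infinitely many solutions.* Let $\mathcal S$ be the set of continuous functions $u$ on $(0,\infty)\times\mathbb R^d$ with $a\le u\le b$ and $\operatorname{Div}A(u)=0$. They take values in $[\alpha,\beta]$. They extend continuously by $u_0$ at $t=0$, because $a,b\to u_0$ uniformly as $t\downarrow0$.

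Fix a nonzero, smooth, divergence-free field $Z$ with compact support in $\{t>0\}$. By Lemma 23(a), $(a,b,V+\tau Z)$ is a subsolution for all small $|\tau|$. Letting $\varepsilon\downarrow0$ in Theorem 17, we see that each of these infinitely many fields $V+\tau Z$ belongs to the closure of $\{A(u):u\in\mathcal S\}$ in $\mathcal D'$. A finite set is closed, so $\mathcal S$ is infinite. ∎

**Proof of Theorem 7.** Here $d\ge1$ and $f\in C^1$ are arbitrary.

The implication (1)⇒(2) is Lemma 15, and (2)⇒(3) follows from Theorem 8.

Assume (3). By Theorem 8 with $G=0$, the two functions in (4) are entropy solutions. Kruzhkov's theorem [12] states that, for a $C^1$ flux, there is at most one bounded entropy solution of the homogeneous equation attaining a given initial datum in $L^1_{\rm loc}$. This gives (4).

Finally, suppose that (1) fails, so that some open interval contains no planar value. Among its nonempty open subintervals choose one, $I$, for which the dimension $k$ of the affine hull of $f'(I)$ is minimal. Then $k\ge2$, and $f'(J)$ has the same affine hull for every nonempty open interval $J\subset I$.

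By Remark 6(b) we may assume that $f_{k+1},\dots,f_d$ are constant on $I$. The flux $(f_1,\dots,f_k)$ is then nondegenerate on $I$. Theorem 9, in $k$ space dimensions, gives infinitely many bounded continuous solutions with values in $I$ and with the same constant initial datum. Regarded as functions independent of $x_{k+1},\dots,x_d$, they solve (1.1) with $g=0$. So (4) fails. ∎

### 5.4. Two consequences for the Burgers flux

Let $d\ge2$, let $f$ be the flux (1.3), and let $g=0$. By [3], every iso-entropy solution $u\in C(\mathbb R^{1+d};[0,1])$ is Hölder continuous in $x$ at each time. The first corollary shows that the entropy assumption cannot be removed from that result.

**Corollary 21.** *Every uniformly continuous $u_0:\mathbb R^d\to[\frac14,\frac34]$ is the restriction to $\{t=0\}$ of an Eulerian solution $u\in C(\mathbb R^{1+d};[0,1])$.*

**Proof.** Theorem 9 with $I=(0,1)$ gives solutions $u_1$ and $u_2$ with data $u_0(x)$ and $u_0(-x)$. Set $u(z)=u_1(z)$ for $t\ge0$ and $u(z)=u_2(-z)$ for $t\le0$. The field $A(u)$ is continuous, and it is divergence free on both sides of $\{t=0\}$. Hence it is divergence free in $\mathbb R^{1+d}$. ∎

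**Corollary 22.** *Every bounded, possibly discontinuous, distributional solution $\bar u$ in $(0,\infty)\times\mathbb R^d$ is the $L^1_{\rm loc}$ limit of uniformly bounded continuous Eulerian solutions.*

**Proof.** Choose $\alpha<\beta$ with $\alpha\le\bar u\le\beta$, and fix $P\in\mathcal H(\alpha,\beta)$. Let $\rho_\varepsilon$ be a space-time mollifier supported in $\{t<0\}$, and set
$$V_\varepsilon=(1-\varepsilon)\,A(\bar u)*\rho_\varepsilon+\varepsilon P.$$
Then $(\alpha,\beta,V_\varepsilon)$ is a subsolution in $\{t>0\}$, and $\operatorname{Div}V_\varepsilon=0$. Theorem 17 gives continuous solutions $u_\varepsilon$, with values in $[\alpha,\beta]$, such that $A(u_\varepsilon)\to A(\bar u)$ in $\mathcal D'$. By boundedness, $u_\varepsilon\to\bar u$ and $u_\varepsilon^2\to\bar u^2$ weakly\* in $L^\infty$. Therefore $u_\varepsilon\to\bar u$ in $L^2_{\rm loc}$. ∎

## Appendix A. Convex hulls of arcs

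We prove the compactness and discretization statements used in §5.

**Lemma 23.** *Let $f$ be nondegenerate on $I$ and let $K$ be a compact metric space. Let $a,b:K\to I$ and $V:K\to\mathbb R^n$ be continuous, with $a<b$ and $V\in\mathcal H(a,b)$.*

(a) *There is $\delta>0$ such that, for all $z\in K$, one has $b(z)-a(z)>2\delta$ and*
$$\overline B(V(z),\delta)\subset\operatorname{conv}A([a(z)+\delta,b(z)-\delta]).$$

(b) *Let $h>0$ be small enough. Let $\mathcal I$ be the set of integers $i$ with $J_i=[ih,(i+1)h]\subset[\min a,\max b]$, and choose any points $P_i\in\mathcal H(ih,(i+1)h)$, $i\in\mathcal I$. Then there is a continuous map $\theta:K\to\Delta$ such that $V=\sum_i\theta_iP_i$ and $J_i\subset(a(z),b(z))$ for all $i\in\operatorname{sp}\theta(z)$.*

**Proof.** (a) The support function $H(\alpha,\beta,\xi)=\max_{[\alpha,\beta]}\xi\cdot A$ is continuous in all its arguments. By hypothesis, $H(a(z),b(z),\xi)-\xi\cdot V(z)$ is positive on the compact set $K\times\mathbb S^{n-1}$. By uniform continuity, for small $\delta$ we have $b-a>2\delta$ and
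$$H(a(z)+\delta,b(z)-\delta,\xi)\ge\xi\cdot V(z)+\delta\qquad\text{on }K\times\mathbb S^{n-1}.\tag{A.1}$$
This is the required inclusion.

(b) Let $\Lambda\ge1$ be the maximum of $|A'|$ on $[\min a,\max b]$, and suppose $\Lambda h<\delta$. Fix $z_0\in K$. Let $S$ be the set of indices of the cells which meet $[a(z_0)+\delta,b(z_0)-\delta]$. These cells lie in $(a(z_0),b(z_0))$, and hence in $(a(z),b(z))$ for $z$ near $z_0$.

Since $|P_i-A(v)|\le\Lambda h$ for $v\in J_i$, inequality (A.1) gives
$$\max_{i\in S}\xi\cdot P_i\ge\xi\cdot V(z_0)+\delta-\Lambda h\qquad\text{for all }\xi\in\mathbb S^{n-1}.$$
So $V(z_0)$ is an interior point of $\operatorname{conv}\{P_i:i\in S\}$. It is therefore a convex combination of these points with strictly positive weights.

The affine map $\theta\mapsto\sum_{i\in S}\theta_iP_i$, from the hyperplane $\{\sum_{i\in S}\theta_i=1\}$ to $\mathbb R^n$, is onto. Choose an affine right inverse which sends $V(z_0)$ to those weights. Its composition with $V$ has nonnegative components near $z_0$.

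Gluing these local maps by a partition of unity on $K$ gives a continuous $\theta:K\to\Delta$ with $V=\sum_i\theta_iP_i$, and with $J_i\subset(a(z),b(z))$ whenever $\theta_i(z)>0$. Since $(a(z),b(z))$ is an interval, the inclusion holds for all $i\in\operatorname{sp}\theta(z)$. ∎

## Nomenclature

- $A$, $Q_\eta$, $\operatorname{Div}$: space-time flux, entropy pair and divergence, Notation 1.
- $\operatorname{Pl}(f)$, (P): planar values and their density, Definition 4.
- $\mathcal H(a,b)$: interior of the convex hull of the arc $A([a,b])$, §5.
- $(a,b,V)$: subsolution, Definition 16.
- $\Delta$, $\operatorname{sp}\theta$: simplex of weights, and smallest interval containing the support of $\theta$, §5.1.
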